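\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MI}{MI}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kbar}{\overline{\mathbb{K}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title[Equality in the arithmetic Bernstein--Kushnirenko theorem]
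{The equality case of the arithmetic\\ Bernstein--Kushnirenko theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The height of a toric complete intersection twisted by a strict sequence of torsion points converges to an adelic sum of mixed integrals. We determine when this limit formula is an exact equality, for zero-dimensional intersections and Weil heights of monomial maps.

There are two obstructions, one Archimedean and one arithmetic. They yield a zero-one law, and a necessary and sufficient condition for equality to hold at all torsion points of a dense open subset. When the Archimedean obstruction is present, no real number is attained by the height on a Zariski dense set of torsion points.
\end{abstract}

\maketitle

\section*{Introduction}

The Bernstein--Kushnirenko--Khovanskii theorem bounds the number of isolated solutions of a system of Laurent polynomials by a mixed volume, and states that this bound is generically attained \cite{Bernst}. Gualdi and Sombra raised the problem of finding an arithmetic counterpart of the second statement, and proposed a limit formula in its place \cite{GS}. The purpose of this article is to decide when that formula is exact.

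Let $\K$ be a number field and $\T$ a split torus over $\K$ of dimension $n\ge1$, with character lattice $M$. Let $f_1,\dots,f_n\in\K[M]$ be absolutely irreducible Laurent polynomials whose Newton polytopes have mixed volume $d>0$. For $t=(t_1,\dots,t_n)$ in a dense open subset $U\subset\T^n$, the twisted system
\[
f_1(t_1x)=\dots=f_n(t_nx)=0
\]
has a set $Z_t$ of $d$ simple solutions in $\T$. Fix a nonempty finite set $\A\subset M$ and monomials $\varphi_m=a_m\chi^m$ with $a_m\in\K^\times$, for $m\in\A$. They define a map $\varphi$ from $\T$ to a projective space, and we set
\[
H(t)=\sum_{x\in Z_t}\h(\varphi(x))\quad\text{for }t\in U(\Kbar),
\]
where $\h$ is the Weil height. This is the height of $Z_t$ for a semipositive toric metrized divisor $\overline D$. Taking all $a_m=1$ gives the canonical heights of nef toric divisors.

For every strict sequence $(\omega_\ell)_\ell$ of torsion points of $\T^n$ we have
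\begin{equation}\label{eq:limit}
\lim_{\ell\to\infty}H(\omega_\ell)=\eta:=\sum_{v}n_v\MI_M(\vartheta_{\overline D,v},\rho_{f_1,v}^\vee,\dots,\rho_{f_n,v}^\vee),
\end{equation}
the adelic sum of the mixed integrals of the roof functions and the dual Ronkin functions. This was proven in \cite{GS} for two equations, and by Destic, Hultberg and Szachniewicz for any number of them \cite{DHS}. Gualdi and Sombra do not expect the sequence in \eqref{eq:limit} to be eventually constant, see the introduction of \cite{GS} and \cite[Question~9.4]{GS0}.

Our answer involves two objects. For an Archimedean place $v$, let $\Omega_v$ be the closure of the set of valuations $\val_v(x)$, where $x\in Z_t$ and $t$ ranges over the points of $U$ in the compact torus. It is contained in the intersection of the $v$-adic amoebas of the $f_i$. We compare it with the polyhedra
\[
\Pi_{m,v}=\{u:\langle m,u\rangle-\log|a_m|_v\le\langle m',u\rangle-\log|a_{m'}|_v\text{ for all }m'\in\A\},
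\]
on which the $v$-adic metric function of $\overline D$ is affine. The second object is the Chow form
\begin{equation}\label{eq:chow}
\Phi(t)=c(t)\prod_{x\in Z_t}\Big(\sum_{m\in\A}\varphi_m(x)\,y_m\Big).
\end{equation}
It is a polynomial in the variables $y_m$, and the rational function $c$ is chosen so that its coefficients are coprime Laurent polynomials in $t$. We write $\Phi_m$ for the coefficient of $y_m^d$. Consider the following conditions.
\begin{enumerate}[leftmargin=*]
\item[(A)] For each Archimedean place $v$ there is $m(v)\in\A$ with $\Omega_v\subset\Pi_{m(v),v}$.
\item[(B)] For each Archimedean place $v$, the zero set of $\Phi_{m(v)}$ in $\T^n$ is a finite, possibly empty, union of torsion cosets.
\end{enumerate}
When (A) holds we fix the $m(v)$. Our results are valid for every such choice.

\begin{introtheorem}\label{thm:A}
Suppose that \textup{(A)} fails, and let $V\subset\mathbb R$ be a finite-dimensional $\Q$-vector space. Then there is $\varepsilon>0$ such that
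\[
\{t\in U(\Kbar):\h(t)<\varepsilon\text{ and }H(t)\in V\}
\]
is not Zariski dense. In particular, along a strict sequence of torsion points we have $H(\omega_\ell)\ne\eta$ for all sufficiently large $\ell$, and these heights span a $\Q$-vector space of infinite dimension.
\end{introtheorem}

The \emph{upper density} of a set $E$ of torsion points of $\T^n$ is the upper limit of $\#(E\cap\T^n[N])/\#\T^n[N]$ as $N\to\infty$.

\begin{introtheorem}\label{thm:B}
The following are equivalent:
\begin{enumerate}[leftmargin=*]
\item\label{B1} the torsion points $\omega\in U(\Kbar)$ with $H(\omega)=\eta$ have upper density $1$;
\item\label{B2} for some finite-dimensional $\Q$-vector space $V\subset\mathbb R$, the torsion points with $H(\omega)\in V$ have positive upper density;
\item\label{B3} the conditions \textup{(A)} and \textup{(B)} hold.
\end{enumerate}
If $\K$ is $\Q$ or an imaginary quadratic field, they are also equivalent to:
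\begin{enumerate}[resume,leftmargin=*]
\item\label{B4} for some such $V$, the torsion points with $H(\omega)\in V$ are Zariski dense.
\end{enumerate}
\end{introtheorem}

The literal analogue of the geometric theorem asks for equality on a dense open subset. For a non-Archimedean place $v$, rescale $\Phi$ to have $v$-adic Gauss norm $1$. Let $B_v$ be the common zero set of the reductions of its coefficients, in the torus $\T^n$ over the algebraic closure of the residue field.

\begin{introtheorem}\label{thm:C}
The equality $H(\omega)=\eta$ holds for all torsion points outside a proper closed subset of $\T^n$ if and only if \textup{(A)} holds, each $\Phi_{m(v)}$ is a monomial, and $B_v=\emptyset$ for every non-Archimedean place $v$. In this case it holds for all torsion points of $U$.
\end{introtheorem}

The example studied in \cite{GS0} is the intersection of the line $x_0+x_1+x_2=0$ with its translate by a nontrivial torsion point of $\Gm^2$. This is a point of the form
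\[
P(\omega)=(\omega_2-\omega_1:1-\omega_2:\omega_1-1),
\]
and its limit height is $2\zeta(3)/(3\zeta(2))=0.487\ldots$

\begin{introcorollary}\label{cor:D}
Every real number other than $0$ and $\log2$ is the height of $P(\omega)$ for only finitely many torsion points $\omega$. In particular, this holds for $2\zeta(3)/(3\zeta(2))$.
\end{introcorollary}

The proofs start from the fact that, up to a power, the exponential of a Weil height is an algebraic number at least as large as all its conjugates. For Mahler measures this is classical \cite{AM,Boyd2}, and Dill used it to study algebraic numbers of prescribed height \cite{Dill}. Our Lemma~\ref{lem:key} is a projective form of that idea. It shows that a point of prescribed height has a coordinate that is dominant on a whole Galois orbit over a fixed number field, and also at all non-Archimedean places outside a fixed finite set. The first property gives (A) through Yuan's equidistribution theorem (Section~\ref{sec:arch}). The second gives (B) through logarithmic equidistribution (Section~\ref{sec:arith}), following the approach to Ih's conjecture in \cite{DH,Schefer}. The converse implications rely on a sieve for torsion points (Section~\ref{sec:sieve}).

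These results fall short of a general theory in two ways. First, they do not cover cycles of positive dimension, whose heights need not be logarithms of algebraic numbers. Second, they do not settle the main open problem behind the local approach of \cite{GS}, which is the Archimedean logarithmic equidistribution of torsion points without the atoral hypothesis \cite[Conjecture~1.3]{DH}. That problem is the only reason for the restriction on $\K$ at the end of Theorem~\ref{thm:B}.

\section*{Conventions and notations}

For a place $v$ of $\K$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$, and $n_v=[\K_v:\Q_v]/[\K:\Q]$. We denote by $\mathbb C_v$ the completion of an algebraic closure of $\K_v$. The valuation map is normalized by $\langle m,\val_v(x)\rangle=-\log|\chi^m(x)|_v$. Hence $\val_v(x)\in\Pi_{m,v}$ if and only if $|\varphi_m(x)|_v=\max_{m'}|\varphi_{m'}(x)|_v$. Monomials may have any nonzero coefficient.

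For a polynomial over $\mathbb C_v$, the largest absolute value of its coefficients is denoted by $\|\cdot\|_v$. Thus $\|\Phi(t)\|_v$ depends on $t$, whereas $\|\Phi\|_v$ is computed in all the variables. For a nonzero Laurent polynomial $g$, we let $\m_v(g)$ be its logarithmic Mahler measure at $v$ if $v$ is Archimedean, and $\log\|g\|_v$ otherwise. At an Archimedean place, $\mathbb S_v$ is the compact torus of the ambient algebraic torus and $\nu_v$ is its Haar probability measure.

For an algebraic point $\omega$ of a torus and a function $F$ of its $\mathbb C_v$-points, $\langle F\rangle_{\omega,v}$ is the mean of $F$ over the $\Gal(\Kbar/\K)$-orbit of $\omega$, embedded via $\Kbar\hookrightarrow\mathbb C_v$. A sequence is \emph{generic} if it eventually avoids each proper closed subset, and \emph{strict} if it eventually avoids each proper algebraic subgroup. For torsion points of a torus the two notions agree \cite{Laurent}. There are only countably many closed subsets over $\Kbar$. So, given Zariski dense sets $E_\ell$ of algebraic points of an irreducible variety, one can choose a generic sequence with $\ell$-th term in $E_\ell$.

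\numberwithin{equation}{section}

\section{Preliminary results}

\subsection{The incidence variety}\label{sec:incidence}

Consider
\[
Y=\{(t,x)\in\T^n\times\T:f_1(t_1x)=\dots=f_n(t_nx)=0\}
\]
with its projection $\pi\colon Y\to\T^n$. The map $(t,x)\mapsto(t_1x,\dots,t_nx,x)$ identifies $Y$ with $V(f_1)\times\dots\times V(f_n)\times\T$. Hence $Y$ is geometrically integral, of dimension $n^2$. By \cite[Corollary~1.7]{GS}, a general fiber of $\pi$ is finite of degree $d>0$. So there is a dense open subset $U\subset\T^n$ over which $\pi$ is finite and \'etale of degree $d$.

The product in \eqref{eq:chow} is a norm with respect to this covering, and so its coefficients are regular functions on $U$. The coordinate ring of $\T^n$ is factorial, so the function $c$ exists and is unique up to a monomial. We shrink $U$ so that $c$ is invertible on it. Then each
\[
\Phi_m(t)=c(t)\prod_{x\in Z_t}\varphi_m(x)
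\]
is invertible on $U$. Shrinking $U$ does not change $\Omega_v$, because every dense open subset of $\T^n$ meets $\mathbb S_v$ in a dense set.

By Gauss's lemma, for $v$ non-Archimedean and $t\in U(\mathbb C_v)$ we have
\begin{equation}\label{eq:gauss}
\|\Phi(t)\|_v=|c(t)|_v\prod_{x\in Z_t}\max_m|\varphi_m(x)|_v.
\end{equation}

\begin{lemma}\label{lem:formula}
Assume \textup{(A)}. For every torsion point $\omega\in U(\Kbar)$ we have
\[
H(\omega)=\sum_{v\mid\infty}n_v\langle\log|\Phi_{m(v)}|_v\rangle_{\omega,v}
+\sum_{v\nmid\infty}n_v\langle\log\|\Phi(\cdot)\|_v\rangle_{\omega,v}.
\]
\end{lemma}

\begin{proof}
For every place $v$, let $F_v(t)$ be the logarithm of the right-hand side of \eqref{eq:gauss}. The definition of the height and the product formula for $c(\omega)$ give $H(\omega)=\sum_vn_v\langle F_v\rangle_{\omega,v}$. The non-Archimedean terms are given by \eqref{eq:gauss}. If $v$ is Archimedean, the conjugates of $\omega$ lie in $U\cap\mathbb S_v$, where $F_v=\log|\Phi_{m(v)}|_v$ by (A).
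\end{proof}

\subsection{Equidistribution}\label{sec:facts}

We recall the results that will be needed. In (E2)--(E4), $(\omega_\ell)_\ell$ is a strict sequence of torsion points of $\Gm^r$ and $g,g_0,\dots,g_s$ are nonzero Laurent polynomials over $\K$.

\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item Let $X$ be a geometrically integral projective variety over a number field. Let $\overline L$ be an ample line bundle with a semipositive adelic metric, such that $\h_{\overline L}(X)=0$. Then the Galois orbits of a generic sequence of points with heights tending to $0$ equidistribute, at each place $v$, towards the probability measure proportional to $\mathrm c_1(\overline L_v)^{\dim X}$ \cite{Yuan}. This includes the theorems of Bilu for tori \cite{Bilu} and of Szpiro, Ullmo and Zhang for abelian varieties \cite{SUZ}.

\item If $v$ is non-Archimedean then $\langle\log|g|_v\rangle_{\omega_\ell,v}\to\m_v(g)$. This follows from the theorem of Tate and Voloch \cite{TV}, see \cite[Theorem~4.3]{GS}.

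\item The same limit holds for $v$ Archimedean if the zeros of $g$ on $\mathbb S_v$ lie in an algebraic subset of codimension at least $2$. This is due to Dimitrov and Habegger \cite{DH}, see \cite[Theorem~4.1]{GS}.

\item If $g_0,\dots,g_s$ are coprime then $\h(g_0(\omega_\ell):\dots:g_s(\omega_\ell))$ converges to
\[
\sum_{v\mid\infty}n_v\int_{\mathbb S_v}\log\max_i|g_i|_v\,d\nu_v+\sum_{v\nmid\infty}n_v\log\max_i\|g_i\|_v.
\]
Indeed, by the form of Yuan's theorem in \cite[Section~2.3]{DHS}, the limit is the height of $(g_0:\dots:g_s)$ over the function field of $\mathbb P^r$ with its canonical polarization. The prime divisors of $\mathbb P^r$ do not contribute to it, since the $g_i$ are coprime and the coordinate hyperplanes have canonical height $0$.

\item If $R$ is a nonzero Laurent polynomial with integer coefficients, then the mean of $\log|R|$ over $\mu_N^r\setminus V(R)$ converges to the logarithmic Mahler measure $\m(R)$ as $N\to\infty$. This is a theorem of Dimitrov \cite{Dimitrov}.
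\end{enumerate}

By (E1), for an upper semicontinuous function $F\colon\mathbb S_v\to\mathbb R\cup\{-\infty\}$ we also have
\begin{equation}\label{eq:usc}
\limsup_{\ell\to\infty}\langle F\rangle_{\omega_\ell,v}\le\int_{\mathbb S_v}F\,d\nu_v.
\end{equation}

\section{The Archimedean obstruction}\label{sec:arch}

\subsection{Points of prescribed height}

In the next lemma we view $\Qbar$ as a subfield of $\mathbb C$.

\begin{lemma}\label{lem:key}
Let $V\subset\mathbb R$ be a finite-dimensional $\Q$-vector space. There are a number field $F\subset\Qbar$ and a finite set of primes $\mathcal P$ with the following property. Let $b=(b_0,\dots,b_s)\in\Qbar^{s+1}\setminus\{0\}$ have projective height $\h(b)\in V$, and let $i$ be an index with $|b_i|=\max_j|b_j|$. Then
\begin{enumerate}[leftmargin=*]
\item\label{key1} $|\tau b_i|=\max_j|\tau b_j|$ for all $\tau\in\Gal(\Qbar/F)$;
\item\label{key2} $|b_i|_w=\max_j|b_j|_w$ for every non-Archimedean place $w$ of $\Qbar$ not lying over $\mathcal P$.
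\end{enumerate}
\end{lemma}

\begin{proof}
The logarithms of positive real algebraic numbers lying in $V$ form a $\Q$-subspace. Let $\log\gamma_1,\dots,\log\gamma_k$ be a basis of it. Set $F=\Q(\gamma_1,\dots,\gamma_k)$, and choose $\mathcal P$ so that the $\gamma_j$ are units at all primes not lying over $\mathcal P$.

Let $L/\Q$ be a finite Galois extension containing $F$ and the $b_j$, with group $G$. Let $\mathfrak a$ be the fractional ideal of $L$ generated by the $b_j$. For each $\sigma\in G$ choose $i(\sigma)$ with $|\sigma b_{i(\sigma)}|=\max_j|\sigma b_j|$, taking $i(\mathrm{id})=i$. Set
\[
\beta=\mathrm N(\mathfrak a)^{-1}\prod_{\sigma\in G}\sigma b_{i(\sigma)}\in L^\times.
\]
Then $\log|\beta|=\#G\cdot\h(b)$. For every $\rho\in G$,
\begin{equation}\label{eq:perron}
|\rho\beta|=\mathrm N(\mathfrak a)^{-1}\prod_\sigma|\rho\sigma b_{i(\sigma)}|
\le\mathrm N(\mathfrak a)^{-1}\prod_\sigma\max_j|\rho\sigma b_j|=|\beta|.
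\end{equation}

Since $\log(\beta\overline\beta)\in V$, some positive power of $\beta\overline\beta$ lies in the group generated by the $\gamma_j$. Hence $|\tau\beta|\,|\tau\overline\beta|=|\beta|^2$ for $\tau\in\Gal(L/F)$. Both $\tau\beta$ and $\tau\overline\beta$ are conjugates of $\beta$, so \eqref{eq:perron} forces $|\tau\beta|=|\beta|$. Therefore \eqref{eq:perron} with $\rho=\tau$ is an equality factor by factor. The factor $\sigma=\mathrm{id}$ gives \eqref{key1}.

We also have
\[
\beta\mathcal O_L=\prod_{\sigma\in G}\sigma(b_{i(\sigma)}\mathfrak a^{-1}),
\]
which is a product of integral ideals. Thus $\beta$ and $\overline\beta$ are algebraic integers, and $b_i\mathfrak a^{-1}$ divides $\beta\overline\beta$. This number is a unit away from $\mathcal P$, which gives \eqref{key2}.
\end{proof}

\begin{remark}
The proof only uses that the logarithms of positive algebraic numbers in $V$ span a finite-dimensional $\Q$-vector space. By Baker's theorem \cite{Baker}, we may therefore take for $V$ any finite-dimensional $\Qbar$-subspace of $\mathbb C$, both here and in Theorems~\ref{thm:A} and~\ref{thm:B}.
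\end{remark}

\subsection{Proof of Theorem~\ref{thm:A}}

Suppose that the set in the statement is Zariski dense for every $\varepsilon>0$. Then there is a generic sequence $(t_\ell)_\ell$ in $U(\Kbar)$ with $\h(t_\ell)\to0$ and $H(t_\ell)\in V$. We show that (A) holds.

Fix an Archimedean place $v$, and identify $\Kbar$ with $\Qbar\subset\mathbb C$ by an embedding inducing $v$. Let $F$ be given by Lemma~\ref{lem:key}, enlarged so as to contain $\K$. Write $Z_{t_\ell}=\{x_{\ell,1},\dots,x_{\ell,d}\}$ and consider the Segre vector
\begin{equation}\label{eq:segre}
b_\ell=\Big(\prod_{j=1}^d\varphi_{m_j}(x_{\ell,j})\Big)_{(m_1,\dots,m_d)\in\A^d}.
\end{equation}
Its height is $H(t_\ell)$. A coordinate of this vector has maximal absolute value if and only if each of its $d$ factors does, and likewise for its conjugates. So Lemma~\ref{lem:key}\eqref{key1} provides $m\in\A$ such that
\begin{equation}\label{eq:cell}
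\val_v(\tau x_{\ell,1})\in\Pi_{m,v}\quad\text{for all }\tau\in\Gal(\Qbar/F).
\end{equation}
Passing to a subsequence, we may assume that $m$ does not depend on $\ell$.

Compactify $\T^n$ to $\mathbb P^{n^2}$, and let $X$ be the normalization of this projective space in the function field of $Y_F$. It contains $\pi^{-1}(U)$ as the preimage of $U$. Let $\overline L$ be the pullback to $X$ of $\mathcal O(1)$ with its canonical metric. It is ample and semipositive, and $\h_{\overline L}(X)=0$ by the projection formula. The points $(t_\ell,x_{\ell,1})$ form a generic sequence of $X$ with heights tending to $0$. By (E1), their orbits under $\Gal(\Qbar/F)$ equidistribute.

Over $U$ the map $\pi$ is a local isomorphism, and the limit measure there is $d^{-1}\pi^*\nu_v$. Its support therefore contains every $(t,x)\in Y(\mathbb C)$ with $t\in U\cap\mathbb S_v$. Each such point is a limit of points of these orbits. As $\Pi_{m,v}$ is closed, \eqref{eq:cell} gives $\Omega_v\subset\Pi_{m,v}$. This proves (A), and hence the first statement of the theorem.

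The second statement follows because torsion points have height $0$ and strict sequences of them are generic. \qed

\section{The arithmetic obstruction}\label{sec:arith}

Throughout this section we assume (A). We fix an Archimedean place $v_0$ and set $P=\Phi_{m(v_0)}$. For a torsion point $\omega$ with $P(\omega)\ne0$, put
\[
\delta(\omega)=\sum_{v\mid\infty}n_v\big(\m_v(P)-\langle\log|P|_v\rangle_{\omega,v}\big).
\]

\begin{proposition}\label{prop:arith}
Let $V\subset\mathbb R$ be a finite-dimensional $\Q$-vector space. Suppose that there is a strict sequence $(\omega_\ell)_\ell$ of torsion points of $U$ with $H(\omega_\ell)\in V$ and $\limsup_\ell\delta(\omega_\ell)\le0$. Then the zero set of $P$ is a finite union of torsion cosets.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be given by Lemma~\ref{lem:key}. Let $\fS$ be a finite set of places of $\K$ containing the Archimedean ones and those over $\mathcal P$, and such that $\|\Phi\|_v=\|P\|_v=1$ for $v\notin\fS$.

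Embed $\Kbar$ into $\mathbb C$ over $v_0$, and consider the vector \eqref{eq:segre} for $t_\ell=\omega_\ell$. By (A), its coordinate of index $(m(v_0),\dots,m(v_0))$ has maximal absolute value. This coordinate equals $P(\omega_\ell)/c(\omega_\ell)$. Lemma~\ref{lem:key}\eqref{key2} and \eqref{eq:gauss} then give $|P(\omega_\ell)|_w=\|\Phi(\omega_\ell)\|_w$ at every place $w$ of $\Kbar$ not over $\fS$. By the product formula,
\begin{equation}\label{eq:prod}
\sum_{v\in\fS}n_v\langle\log|P|_v\rangle_{\omega_\ell,v}
=-\sum_{v\notin\fS}n_v\langle\log\|\Phi(\cdot)\|_v\rangle_{\omega_\ell,v}.
\end{equation}

The right-hand side equals
\[
\sum_{v\in\fS}n_v\langle\log\|\Phi(\cdot)\|_v\rangle_{\omega_\ell,v}-\h(\Phi(\omega_\ell)),
\]
where the last term is the height of the vector of coefficients. This expression has upper limit at most $0$. To see this, apply (E4) to the last term, \eqref{eq:usc} at the Archimedean places, and the inequality $\|\Phi(\omega)\|_v\le\|\Phi\|_v$ at the other places of $\fS$.

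By (E2) and the hypothesis on $\delta$, the left-hand side of \eqref{eq:prod} has lower limit at least $\sum_{v\in\fS}n_v\m_v(P)$. Hence $\sum_vn_v\m_v(P)\le0$.

Let $R$ be a rational multiple of the norm $\mathrm N_{\K/\Q}(P)$ with coprime integer coefficients. By multiplicativity and the product formula,
\[
\m(R)=[\K:\Q]\sum_vn_v\m_v(P)\le0.
\]
By Kronecker's theorem in several variables \cite{Boyd1}, the zero set of $R$ is a finite union of torsion cosets. The same then holds for its factor $P$.
\end{proof}

The hypothesis on $\delta$ can be secured in two ways.

\begin{lemma}\label{lem:delta}
\begin{enumerate}[leftmargin=*]
\item\label{delta1} Every set of torsion points of $U$ of positive upper density contains a strict sequence with $\limsup_\ell\delta(\omega_\ell)\le0$.
\item\label{delta2} If $v_0$ is the only Archimedean place of $\K$, then $\delta(\omega_\ell)\to0$ along every strict sequence.
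\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{delta1}, take $R$ as in the previous proof. The set $\T^n[N]\setminus V(R)$ is stable under $\Gal(\Qbar/\Q)$. So the mean of $\delta$ over it equals the mean of $(\m(R)-\log|R|)/[\K:\Q]$, which tends to $0$ by (E5).

The function $\delta$ is bounded below. For each $\varepsilon>0$, the set where $\delta<-\varepsilon$ is not Zariski dense by \eqref{eq:usc}, and so it has upper density $0$. It follows that the mean of $|\delta|$ also tends to $0$. Hence the set where $\delta>\varepsilon$ has upper density $0$. If $E$ has positive upper density, then each set $E\cap\{\delta\le1/\ell\}$ is Zariski dense, and we choose a generic sequence from these sets.

For \eqref{delta2}, expanding \eqref{eq:chow} and using (A) gives
\[
\|\Phi(t)\|_{v_0}\le(\#\A)^d\,|P(t)|_{v_0}\quad\text{for }t\in U\cap\mathbb S_{v_0}.
\]
By continuity this holds on all of $\mathbb S_{v_0}$. So the zeros of $P$ on $\mathbb S_{v_0}$ are common zeros of the coefficients of $\Phi$. These coefficients are coprime, hence their common zero set has codimension at least $2$, and (E3) applies.
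\end{proof}

\section{A sieve for torsion points}\label{sec:sieve}

For the converse implications, the non-Archimedean terms in Lemma~\ref{lem:formula} have to take their generic value exactly and at all places at once. We obtain this by an elimination argument modelled on Ekedahl's sieve \cite{Ekedahl}.

Let $g_0,\dots,g_s$ be coprime Laurent polynomials over $\K$ in $r\ge1$ variables. We say that a torsion point $\omega\in\Gm^r(\Kbar)$ is \emph{exceptional} at a non-Archimedean place $w$ of $\Kbar$ if
\[
\max_i|g_i(\omega)|_w<\max_i\|g_i\|_w.
\]
This depends only on the reduction of $\omega$ at $w$.

\begin{proposition}\label{prop:sieve}
There is $C>0$ such that, for all primes $p<q$, the proportion of points of $\mu_{pq}^r$ that are exceptional at some place is at most $C/\log p$.
\end{proposition}

\begin{proof}
We claim that for every $N\ge2$, the proportion of points of $\mu_N^r$ that are exceptional at some place not dividing $N$ is $O(1/\log N)$. This implies the proposition. Indeed, at a place over $p$ a point of $\mu_{pq}^r$ has the same reduction as its component in $\mu_q^r$, and symmetrically for $q$. It then suffices to apply the claim with $N=pq$, $q$ and $p$.

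To prove the claim, set $L=\K(\mu_N)$, so that $[L:\Q]=O(N)$. For a prime $\mathfrak P\nmid N$ of $L$, the group $\mu_N$ injects into the residue field, and so $\mathrm N(\mathfrak P)>N$. Comparing norms gives the following fact:
\begin{itemize}[leftmargin=2em]
\item[$(*)$] a nonzero integer of $L$ whose conjugates are all $O(1)$ is divisible by $O(N/\log N)$ primes $\mathfrak P\nmid N$.
\end{itemize}
We also use that, over a field of characteristic not dividing $N$, a nonzero Laurent polynomial in $k$ variables with support in a fixed finite set has $O(N^{k-1})$ zeros in $\mu_N^k$.

First let $\fS$ be any fixed finite set of rational primes. By $(*)$, there are $O(N/\log N)$ primes $\mathfrak P\nmid N$ over $\fS$. At each of them, the exceptional points are zeros of the nonzero reduction of a scalar multiple of some $g_i$. Together these primes account for $O(N^r/\log N)$ points.

For the other primes, choose two coprime nonzero $\K$-linear combinations $g,g'$ of the $g_i$. If $g$ is a monomial, there are no exceptional points away from a suitable $\fS$. Otherwise, choose coordinates $(z',z_r)$ on the torus such that the monomials of $g$ have pairwise distinct degrees in $z_r$. By coprimality there is an identity
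\[
\alpha g+\alpha'g'=Q(z'),
\]
where $\alpha,\alpha'$ are Laurent polynomials over $\K$ and $Q$ is a nonzero Laurent polynomial over $\mathcal O_\K$. Choose $\fS$ such that, away from $\fS$, the following hold: $\max_i\|g_i\|_w=1$, the nonzero coefficients of $g$ are units, and the coefficients of $\alpha$, of $\alpha'$ and of the two linear combinations are integral.

Suppose that $\omega=(\omega',\omega_r)$ is exceptional at a prime $\mathfrak P\nmid N$ not over $\fS$. Then $\mathfrak P$ divides both $g(\omega)$ and $Q(\omega')$. The points with $Q(\omega')=0$ number $O(N^{r-1})$. For each other $\omega'$, there are $O(N/\log N)$ possible primes $\mathfrak P$ by $(*)$. For each of these, the reduction of $g(\omega',z_r)$ is nonzero, which leaves $O(1)$ choices of $\omega_r$. The total is $O(N^r/\log N)$, as claimed.
\end{proof}

\section{Main results}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}

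Clearly \eqref{B1} implies \eqref{B2}, and \eqref{B2} implies \eqref{B4}. By Theorem~\ref{thm:A}, \eqref{B4} implies (A). Applying Proposition~\ref{prop:arith} and Lemma~\ref{lem:delta} at each Archimedean place, we see that \eqref{B2} implies (B), and that so does \eqref{B4} when $\K$ has a single Archimedean place. It remains to show that \eqref{B3} implies \eqref{B1}.

Assume (A) and (B). Replacing $\K$ by a finite extension does not affect $H$, $\eta$, $\Phi$ or these conditions. So we may suppose that, for each Archimedean $v$,
\[
\Phi_{m(v)}=c_v\chi^{\lambda_v}\prod_j(\chi^{\lambda_{v,j}}-\xi_{v,j}).
\]
Here $c_v\in\K^\times$, the $\lambda_{v,j}$ are primitive characters of $\T^n$, and the $\xi_{v,j}\in\K$ are roots of unity, of orders dividing some integer $e$. Changing the monomial factors, we may also suppose that any two proportional $\lambda_{v,j}$ are equal. Lemma~\ref{lem:formula} then reads
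\begin{equation}\label{eq:exact}
H(\omega)=\eta_0+\sum_{v\mid\infty}\sum_jn_v\langle\log|\chi^{\lambda_{v,j}}-\xi_{v,j}|_v\rangle_{\omega,v}-\kappa(\omega),
\end{equation}
where
\begin{align*}
\eta_0&=\sum_{v\mid\infty}n_v\log|c_v|_v+\sum_{v\nmid\infty}n_v\log\|\Phi\|_v,\\
\kappa(\omega)&=\sum_{v\nmid\infty}n_v\langle\log\|\Phi\|_v-\log\|\Phi(\cdot)\|_v\rangle_{\omega,v}.
\end{align*}
We have $\kappa(\omega)\ge0$, with equality if and only if $\omega$ is nowhere exceptional for the coefficients of $\Phi$.

Let $C_N$ denote the $N$-th cyclotomic polynomial. If $\rho$ is a root of unity and $p\ne q$ are primes congruent to $1$ modulo its order, then
\begin{equation}\label{eq:cyclo}
C_{pq}(\rho)=1\quad\text{and}\quad
C_p(\rho)=\begin{cases}p&\text{if }\rho=1,\\1&\text{otherwise.}\end{cases}
\end{equation}
Indeed, $C_p(z)=(z^p-1)/(z-1)$ and $C_{pq}(z)=C_p(z^q)/C_p(z)$.

Let $p<q$ be primes congruent to $1$ modulo $e$ and unramified in $\K$, so that $\Gal(\K(\mu_{pq})/\K)=(\mathbb Z/pq\mathbb Z)^\times$. Consider the points $\omega\in\T^n[pq]$ that lie in $U$, satisfy $\kappa(\omega)=0$, and for which every $\chi^{\lambda_{v,j}}(\omega)$ has order $pq$. By Proposition~\ref{prop:sieve}, their proportion tends to $1$ as $p\to\infty$. For such a point, each mean in \eqref{eq:exact} is a multiple of $\log|C_{pq}(\xi_{v,j})|_v=0$, and so $H(\omega)=\eta_0$.

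Thus $H=\eta_0$ on a set of upper density $1$. This set contains a strict sequence, so $\eta_0=\eta$ by \eqref{eq:limit}. \qed

\subsection{Proof of Theorem~\ref{thm:C}}

A torsion point is exceptional for the coefficients of $\Phi$ at a place over $v$ if and only if its reduction at that place lies in $B_v$. So the three conditions imply $H(\omega)=\eta$ for all torsion points of $U$, by \eqref{eq:exact}.

Conversely, suppose that $H=\eta$ on the torsion points of a dense open subset $U'\subset U$. By Theorem~\ref{thm:B}, both (A) and (B) hold, and we keep the notation of Section~\ref{sec:proofB}.

We first show that each $\Phi_{m(v)}$ is a monomial. For $n=1$ this is clear, since $f_1$ has a single root. Let $n\ge2$, set $r=n^2$, and suppose that some $\Phi_{m(v)}$ has a factor $\chi^\lambda-\xi$. Choose coordinates $z_1,\dots,z_r$ on $\T^n$ with $z_1=\chi^\lambda$. Let $l\equiv1\pmod e$ be a prime unramified in $\K$, let $\zeta$ be a root of unity of order $l$, and consider the coset $W=\{z_1=\xi\zeta\}$. For $l$ sufficiently large the following hold.
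\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The coset $W$ meets $U'$.
\item The restrictions to $W$ of the coefficients of $\Phi$ are coprime. Otherwise $W$ would contain one of the finitely many components of their common zero set, which has codimension at least $2$ in $\T^n$. Each component lies in at most one fiber of $z_1$.
\item The restriction of $\Phi$ to $W$ has the same Gauss norm as $\Phi$ at every non-Archimedean place. Otherwise the reduction of $W$ would lie in some $B_v$. Coprimality is preserved by reduction at almost all places, so only finitely many $B_v$ have codimension $1$. Each of them contains finitely many fibers of $z_1$. For large $l$, the reduction of $\xi\zeta$ at these places has order divisible by $l$, and so it gives none of those fibers.
\end{enumerate}

Fix such an $l$, and take large primes $p<q$ congruent to $1$ modulo $el$. Apply Proposition~\ref{prop:sieve} on $W\simeq\Gm^{r-1}$ over the field $\K(\zeta)$. It provides $\omega'\in\mu_{pq}^{r-1}$ such that $\omega=(\xi\zeta,\omega')$ lies in $U'$, satisfies $\kappa(\omega)=0$, and such that $\chi^{\lambda_{v,j}}(1,\omega')$ has order $pq$ whenever $\lambda_{v,j}\ne\lambda$.

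We evaluate \eqref{eq:exact} at $\omega$. If $\lambda_{v,j}\ne\lambda$, the corresponding mean is zero, as one sees by averaging first over $\Gal(\K(\mu_{lpq})/\K(\zeta))$ and using \eqref{eq:cyclo}. If $\lambda_{v,j}=\lambda$, the mean equals $\log|C_l(\xi_{v,j}/\xi)|_v/(l-1)$. By \eqref{eq:cyclo}, this is $(\log l)/(l-1)$ when $\xi_{v,j}=\xi$, and zero otherwise. The former case occurs at least once, so $H(\omega)>\eta$. This is a contradiction.

Hence the $\Phi_{m(v)}$ are monomials, and \eqref{eq:exact} becomes $H(\omega)=\eta-\kappa(\omega)$. Suppose that $B_v\ne\emptyset$ for a place $v$ over a prime $p$. The torsion points reducing to a given point of $B_v$, at a fixed place of $\Kbar$ over $v$, form a coset of the group of torsion points of $p$-power order. This coset is Zariski dense, so it contains some $\omega\in U'(\Kbar)$. Then $H(\omega)<\eta$, which is again a contradiction. \qed

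\begin{example}
Take $\K=\Q$, $n=2$, $f_1=x_1-1$ and $\varphi=(1:x_1:x_2)$. Let $f_2=x_2-g(x_1)$, where $g$ has degree $1$. For a torsion point $\omega$ we have $H(\omega)=\h(g(s))$, where $s$ is the value at $\omega$ of a fixed primitive character. Each of the possible behaviours occurs.
\begin{enumerate}[leftmargin=*]
\item For $g=1+s$, the condition (A) fails.
\item For $g=3+s$, the condition (A) holds and (B) fails.
\item For $g=(1+s)/3$, both conditions hold but $B_3\ne\emptyset$. The height equals $\eta=\log3$ on a set of upper density $1$, and it is smaller on a Zariski dense set.
\item For $g=(1+3s)/9$, the height equals $\eta=\log9$ at every torsion point.
\end{enumerate}
\end{example}

\subsection{Proof of Corollary~\ref{cor:D}}

Consider the six curves $\omega_1=\pm1$, $\omega_2=\pm1$ and $\omega_1=\pm\omega_2$. On those with a plus sign, $P(\omega)$ has height $0$. On the others, its height is that of $(2:1+s:1-s)$, where $s$ is a coordinate on the curve. This height equals $\log2$ unless the order of $s$ is a power of $2$, and it equals $(1-2^{1-j})\log2$ if that order is $2^j$ with $j\ge1$. So the statement holds on these six curves.

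Suppose that infinitely many torsion points outside them give the same height. By Laurent's theorem \cite{Laurent}, they contain a generic sequence of a positive-dimensional torsion coset $W$ that is none of the six curves. Apply Lemma~\ref{lem:key}\eqref{key1} and (E1), over a number field containing $F$ and over which $W$ has a torsion point. As in the proof of Theorem~\ref{thm:A}, one of the three coordinates of $P$ has maximal absolute value on the whole of $W\cap\mathbb S$. If $W=\Gm^2$, we replace it by a one-dimensional torsion coset different from the six curves.

Parametrize $W$ by $s\mapsto(\xi_1s^a,\xi_2s^b)$ with $\gcd(a,b)=1$. On the unit circle, the absolute values of the three coordinates have the form $|1-\rho_is^{k_i}|$. Here the $\rho_i$ are roots of unity and the $k_i$ are $|a-b|$, $|b|$ and $|a|$. Some $k_i$ is nonzero, so the dominant function attains the value $2$.

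If the dominant function has $k_i=0$, then $\rho_i=-1$ and $W$ is one of the six curves. So it has $k_i\ne0$, and it vanishes somewhere. If another function had $k_j=0$, it would then vanish identically, and $W$ would again be one of the six curves. Hence all the $k_j$ are nonzero, and the three functions have mean square $2$. Dominance forces them to be equal. Counting their zeros gives $|a|=|b|=|a-b|\ne0$, which is impossible. \qed

\subsection{A consequence for abelian varieties}

On an abelian variety the limit measure has full support, and so the Archimedean obstruction is always present.

\begin{proposition}
Let $A\subset\mathbb P^s$ be an abelian variety over $\Qbar$ and $V\subset\mathbb R$ a finite-dimensional $\Q$-vector space. Then only finitely many torsion points of $A$ have Weil height in $V$.
\end{proposition}

\begin{proof}
Otherwise, by Raynaud's theorem \cite{Raynaud}, these points contain a generic sequence of a positive-dimensional torsion coset $W$. Enlarge the field $F$ of Lemma~\ref{lem:key} so that $A$, $W$ and a torsion point of $W$ are defined over it. After passing to a subsequence, a fixed coordinate $x_i$ has maximal absolute value on all the orbits under $\Gal(\Qbar/F)$.

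By (E1), these orbits equidistribute towards the Haar measure of $W(\mathbb C)$. So $x_i$ has maximal absolute value everywhere on $W(\mathbb C)$. Then the positive-dimensional projective variety $W$ does not meet the hyperplane $x_i=0$, which is absurd.
\end{proof}

\end{document}
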